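# A short proof of the two-weight fractional Poincaré–Sobolev sandwich

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorist and Wagenaar proved two-weight inequalities that place a Triebel–Lizorkin difference seminorm between the oscillation of a function and its gradient, with the Bourgain–Brezis–Mironescu factor and explicit dependence on the weights. We give a short, self-contained proof of their three main theorems. All cases of the lower inequality follow by duality from one $L^1$ estimate of Meyers–Ziemer type. All cases of the upper inequality follow from one telescoping estimate. The proof also improves several constants, removes the $A_\infty$ assumption on the right-hand weight from all critical cases, and covers the missing endpoint $p=1<r$.

## 1. Results

Let $Q\subset\mathbb R^d$ be a cube and let $\omega,\sigma\colon Q\to(0,\infty)$ be weights. Cubes are axis-parallel, $\ell(R)$ is the side length of $R$, and $\mathcal D$ is the family of dyadic subcubes of $Q$. Norms $\|\cdot\|_p$ are taken over $Q$. We write $\langle F\rangle_R$ for the mean of $F$ over $R$, and $\langle F\rangle_{a,R}=|R|^{-1/a}\|F\|_{L^a(R)}$.

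Throughout,
$$1\le p\le q<\infty,\qquad 1\le r<\infty,\qquad \alpha\ge0 .$$
With suprema over cubes, put
$$A_m=\sup_{R\subset Q}|R|^\alpha\langle\omega\rangle_{q,R}\langle\sigma^{-1}\rangle_{m,R},\qquad
[w]_\infty=\sup_{R\subset Q}\frac1{\int_R w}\int_R\,\sup_{P\subset R}\langle w\rangle_P\mathbf 1_P .$$
Note that $[w]_\infty\ge1$. For $0<s<1$ let
$$Df(x)=\Big(\int_Q\frac{|f(x)-f(y)|^r}{|x-y|^{d+sr}}\,dy\Big)^{1/r},\qquad G_sf=(1-s)^{1/r}Df,$$
and let $G_1f=|\nabla f|$.

**Theorem A (lower inequality).** *Let $0<s\le1$, $A_{p'}<\infty$ and $\varepsilon:=\frac sd-(\frac1p-\frac1q)-\alpha\ge0$. Let $f\in L^1(Q)$, with $f\in W^{1,1}(Q)$ if $s=1$. Then*
$$\|\omega(f-\langle f\rangle_Q)\|_q\le K\,A_{p'}\,|Q|^\varepsilon\,\|\sigma G_sf\|_p,$$
*where one may take*

- (a) $K=C_d\,\varepsilon^{-1/p'}$ *if $\varepsilon>0$;*
- (b) $K=C_{d,q}\,[\omega^q]_\infty^{1/p'}$ *if $p>1$;*
- (c) $K=C_d$ *if $p=1$.*

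**Theorem B (upper inequality).** *Let $0<s<1$ and $1\le p_0\le p$ with $\frac1{p_0}-\frac1r\le\frac1d$, and put $\frac1m=\frac1{p_0}-\frac1p$. Assume $A_m<\infty$ and $\varepsilon:=\frac{1-s}d-(\frac1p-\frac1q)-\alpha\ge0$. Then for $f\in W^{1,p_0}(Q)$,*
$$\|\omega\,Df\|_q\le K\,A_m\,|Q|^\varepsilon\,\|\sigma\nabla f\|_p,$$
*where one may take*

- (a) $K=C_{d,r}\,(s+d\varepsilon)^{-1}\varepsilon^{-1/\min\{q,r\}}$ *if $\varepsilon>0$;*
- (b) $K=C_{d,p,r}\,(s+d\varepsilon)^{-1}\varepsilon^{-1/r}\,[\sigma^{-m}]_\infty^{1/q}$ *if $\varepsilon>0$ and $p_0<p$;*
- (c) $K=C_{d,p_0,p,q,r}\,s^{-1}(1-s)^{-1/r}\,[\omega^q]_\infty^{1/p'}$ *if $\varepsilon=0$, $p_0>1$ and $\frac1{p_0}-\frac1r<\frac1d$.*

Theorem A comes from the following inequality, in which
$$M_sh=\sup_{R\in\mathcal D}\ell(R)^s\langle h\rangle_R\mathbf 1_R .$$

**Theorem C.** *Let $0<s\le1$ and let $f$ be as in Theorem A. For every integrable $h\ge0$,*
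$$\int_Q|f-\langle f\rangle_Q|\,h\le C_d\int_Q G_sf\cdot M_sh .$$

### The best previous results

The sandwich consists of Theorems 4.1, 5.1 and 6.1 of Lorist and Wagenaar [LW]. They correspond to Theorem A with $s=1$, Theorem A with $s<1$, and Theorem B. In their notation,
$$\|\sigma Df\|_p=[f]_{F^{s,\sigma}_{p,r}(Q)},\qquad A_{p'}=[\omega,\sigma]_{A^\alpha_{p,q}(Q)},\qquad m=p_1'.$$
Their weighted function spaces are contained in ours by Hölder's inequality.

The table compares the values of $K$, omitting the factors $C$. Here $W=[\omega^q]_\infty$ and $\Sigma=[\sigma^{-m}]_\infty$, with $m=p'$ for Theorem A.

| Case | [LW] | This paper |
|---|---|---|
| A, $\varepsilon>0$ | $\varepsilon^{-1}$ | $\varepsilon^{-1/p'}$ |
| A, $\varepsilon=0$, $1<p<q$ | $W^{1/p'}$ if $s=1$ or $r\le p$; otherwise $W^{1/p'}+\Sigma^{1/q}$ | $W^{1/p'}$ |
| A, $\varepsilon=0$, $1<p=q$ | $W^{1/p'}\Sigma^{1/q}$; also $W$ if $s=1$ or $r\le p$ | $W^{1/p'}$ |
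| A, $\varepsilon=0$, $p=1$ | $W$ if $s=1$ or $r=1$; otherwise not covered | $1$ |
| B(a), B(b) | as in Theorem B | the same |
| B(c) | for $p_0<p$: $s^{-1-1/r}(1-s)^{-1/r}$ times the sum ($p<q$) or product ($p=q$) of $W^{1/p'}$ and $\Sigma^{1/q}$ | $s^{-1}(1-s)^{-1/r}W^{1/p'}$ |

Since $\varepsilon\le1$ and $W,\Sigma\ge1$, Theorems A and B contain every case of the three theorems. Two points about the constants in Theorem B need comment.

- In (b), the quantity $s+d\varepsilon=1-d(\frac1p-\frac1q+\alpha)$ depends only on $d,p,q,\alpha$. In [LW] it is part of the implicit constant.
- The implicit constants in [LW, Theorem 6.1] are printed without a dependence on $r$. That dependence enters their proof, as it does ours, through the unweighted Sobolev–Poincaré inequality. Appendix 2 shows that it cannot be removed.

Earlier one-weight cases are in [HMPV, MPW, HLYY]. The later paper [CPZ] obtains Lorentz-space versions of the lower inequality for $A_p$ weights and $r=p$, with the first power of the $A_\infty$ characteristic.

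For $s=1$, Theorem C goes back to Meyers and Ziemer [MZ] and Franchi, Pérez and Wheeden [FPW]. For $s<1$ and $r=1$ it is due to Myyryläinen, Pérez and Weigt [MPW]. We do not use these results.

### What is new

The main contribution is the proof. The only earlier proof of the full sandwich that I know is that of [LW]. Its ingredients include:

- sharp strong and weak two-weight bounds for fractional sparse operators, which rest on [FH] and the testing theorem of [LSU];
- an unweighted fractional Poincaré inequality imported from [DLTYY];
- two weak-implies-strong principles;
- a sparse domination theorem for $Df$.

We use none of these. The proof consists of one stopping-time construction and three short lemmas. Beyond textbook facts it needs only the sharp reverse Hölder inequality, whose one-paragraph proof is in Appendix 1.

To my knowledge, Theorem C is new for $s<1<r$. So are the resulting improvements in Theorem A and the improvement in Theorem B(c).

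Several ideas are borrowed. The stopping time in Section 3 combines Lerner's local oscillation decomposition [Le] with Maz'ya's truncations. A related construction for gradients appears in [YYZ]. Two-weight gradient inequalities are deduced from a Meyers–Ziemer inequality in [BMOPR]. The subdivision in Lemma 1 is a standard device in the theory begun in [BBM]. Passing to a good half of each cube is familiar from the duality theory of Triebel–Lizorkin spaces [FJ]. Lemma 2 is the usual principal cube construction, and Lemma 3 is Pérez's bump argument [Pe] combined with [HPR].

## 2. Preliminaries

We write $X\lesssim Y$ for $X\le C_dY$. Any other dependence is displayed. The theorems are invariant under translation and dilation, so we take $Q=[0,1)^d$. Let $\mathcal D_j$ consist of the cubes in $\mathcal D$ of side $2^{-j}$. Since $1-2^{-t}\ge t/2$ on $[0,1]$,
$$\|(2^{-jt})_{j\ge0}\|_{\ell^u}\le(2/t)^{1/u}\qquad(0<t\le1\le u\le\infty).\tag{1}$$

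**Standard facts.** Besides Lebesgue differentiation and the chain rule for truncations, we use the following.

**(M)** The Hardy–Littlewood maximal operator over cubes satisfies $|\{MF>\lambda\}|\le3^d\lambda^{-1}\int|F|$. Hence $\int(MF)^t\le3^d2^tt'\int|F|^t$ for $1<t<\infty$.

**(P)** Put $p_*=\max\{1,\frac{dr}{d+r}\}$. On every cube $R$, the Poincaré and Sobolev–Poincaré inequalities hold:
$$\operatorname{osc}_Ru:=\frac1{|R|}\int_R\int_R|u(x)-u(y)|\,dy\,dx\lesssim\ell(R)\int_R|\nabla u|,$$
$$\big\langle u-\langle u\rangle_R\big\rangle_{r,R}\le C_{d,r}\,\ell(R)\langle\nabla u\rangle_{p_*,R}.$$

**(RH)** If $[w]_\infty<\infty$ and $\kappa=2^{-d-1}/[w]_\infty$, then $\langle w\rangle_{1+\kappa,R}\le2\langle w\rangle_R$ for every cube $R\subset Q$ [HPR, Theorem 2.3].

**Sparse families.** Call $\mathcal S\subset\mathcal D$ *sparse* if, for each $R\in\mathcal S$, the members of $\mathcal S$ strictly inside $R$ cover at most half of $R$. The uncovered parts $E_R$ are then pairwise disjoint, and almost every point lies in only finitely many members of $\mathcal S$.

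**Enlarged cubes.** For $R\in\mathcal D$ fix a cube $\widehat R$ with
$$3R\cap Q\subset\widehat R\subset Q,\qquad \ell(\widehat R)\le3\ell(R).$$
(Slide $3R$ into $Q$, or take $Q$ if $3R$ is too large.) Then $\widehat R\subset5R$. So the cubes $\widehat R$, $R\in\mathcal D_j$, have overlap at most $5^d$. Also $R\subsetneq P$ implies $\widehat R\subset\widehat P$, because $5R\subset3P$.

For $x\in R\in\mathcal D_j$ put
$$Q_j(x)=\widehat R,\qquad \Delta_jf(x)=2^{js}\langle f-f(x)\rangle_{r,Q_j(x)}.$$
Then
$$Df(x)\lesssim\|(\Delta_jf(x))_{j\ge0}\|_{\ell^r}\lesssim Df(x).\tag{2}$$
Indeed, for $y\ne x$ let $J$ be the last index with $y\in Q_J(x)$, so that $2^{-J-1}\le|x-y|_\infty\le3\cdot2^{-J}$. In $\sum_j\Delta_jf(x)^r$, the quantity $|f(x)-f(y)|^r$ is integrated against the kernel $\sum_{j\le J}2^{jsr}/|Q_j(x)|$. This kernel lies between $3^{-d}2^{J(d+sr)}$ and $2\cdot2^{J(d+sr)}$. Its $r$-th root is therefore comparable to $|x-y|^{-d/r-s}$, with constants depending only on $d$.

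## 3. Proof of Theorem C

The first lemma bounds the oscillation on a cube by differences at any single smaller scale, with the base point confined to a prescribed set.

**Lemma 1.** *Let $R\in\mathcal D_i$ and $j\ge i$. Let $\Omega$ be a measurable set with $|P\cap\Omega|\ge|P|/2$ for all $P\in\mathcal D_j$. Then for $u\in L^1(Q)$,*
$$\operatorname{osc}_Ru\lesssim2^{j-i}\int_{R\cap\Omega}\langle u-u(x)\rangle_{1,Q_j(x)}\,dx .$$

*Proof.* Put $N=2^{j-i}$ and $\phi(v)=\int_{R\cap(R-v)}|u(y+v)-u(y)|\,dy$. Since $R$ is convex, cutting a segment into $N$ equal parts gives $\phi(Nv)\le N\phi(v)$. Hence
$$|R|\operatorname{osc}_Ru=N^d\int_{|v|_\infty<2^{-j}}\phi(Nv)\,dv
\le N^{d+1}\sum_{P\in\mathcal D_j,\,P\subset R}\int_{\widehat P}\int_{\widehat P}|u(y)-u(z)|\,dz\,dy .$$
For every $x\in P$, the triangle inequality bounds the double integral by $2|\widehat P|^2\langle u-u(x)\rangle_{1,\widehat P}$. Average this bound over $x\in P\cap\Omega$ and use $N^d|P|=|R|$. ∎

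To prove Theorem C we may assume that $f$ is real. Let $\mu$ be a median of $f$ on $Q$. It suffices to show
$$\int_Q(f-\mu)_+\,h\lesssim\int_QG_sf\cdot M_sh .\tag{3}$$
Indeed, applying (3) to $f$ and $-f$ gives the same bound for $\int|f-\mu|h$. The choice $h=1$ then gives $|\langle f\rangle_Q-\mu|\lesssim\int G_sf$. Since $\int h\le M_sh$ everywhere on $Q$, we may replace $\mu$ by $\langle f\rangle_Q$.

### Step 1. Cutting $f$ into layers

We select cubes $R$, each carrying a level $a_R$ such that
$$|R\cap\{f>a_R\}|\le|R|/2 .\tag{4}$$
Start with $Q$ and $a_Q=\mu$. Given a selected cube $R$, let $b_R$ be the least number $b\ge a_R$ with
$$|R\cap\{f>b\}|\le2^{-d-2}|R|.$$
The *children* of $R$ are the maximal dyadic cubes $P\subset R$ with
$$|P\cap\{f>b_R\}|>2^{-d-1}|P|.$$
Select them and put $a_P=b_R$.

The children are proper subcubes of $R$, so by maximality they satisfy (4). Their total measure is at most $2^{d+1}2^{-d-2}|R|=|R|/2$. Thus the family $\mathcal S$ of selected cubes is sparse. By Lebesgue differentiation, $f\le b_R$ almost everywhere on $E_R$.

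Put
$$\lambda_R=b_R-a_R,\qquad u_R=\max\{a_R,\min\{f,b_R\}\}.$$
As $R$ runs down through the selected cubes containing a point $x$, the intervals $[a_R,b_R]$ lie end to end, starting at $\mu$. Almost every $x$ has a last such cube $R$, and then $f(x)\le b_R$. Therefore
$$(f-\mu)_+\le\sum_{R\in\mathcal S}\lambda_R\mathbf 1_R\quad\text{a.e.}\tag{5}$$
Moreover, $|u_R(x)-u_R(y)|$ is the length of the part of $[a_R,b_R]$ lying between $f(x)$ and $f(y)$. Hence
$$\sum_{R\in\mathcal S,\,R\ni x}|u_R(x)-u_R(y)|\le|f(x)-f(y)|\qquad(x,y\in Q).\tag{6}$$
Finally, $u_R=a_R$ on at least half of $R$, by (4). If $\lambda_R>0$, the minimality of $b_R$ gives $|R\cap\{f\ge b_R\}|\ge2^{-d-2}|R|$, and $u_R=b_R$ on this set. So
$$\lambda_R|R|\lesssim\operatorname{osc}_Ru_R .\tag{7}$$
By (5), it remains to bound $\sum_{R\in\mathcal S}\lambda_R\int_Rh$ by the right side of (3).

### Step 2. The case $s=1$

By (7) and (P),
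$$\lambda_R\int_Rh\lesssim\ell(R)\langle h\rangle_R\int_R|\nabla u_R|\le\int_{R\cap\{a_R<f<b_R\}}|\nabla f|\,M_1h .$$
The sets $R\cap\{a_R<f<b_R\}$ are pairwise disjoint, so (3) follows.

### Step 3. The case $s<1$

Put $\delta=1-s$. Let $\Omega_j$ be the set of points of $Q$ that lie in at most one selected cube of side less than $2^{-j}$. For $P\in\mathcal D_j$, the maximal selected cubes strictly inside $P$ are disjoint, and $P\setminus\Omega_j$ is the union of their children. Hence $|P\cap\Omega_j|\ge|P|/2$.

Let $R\in\mathcal S\cap\mathcal D_i$. On $R$ we have $\langle h\rangle_R\le2^{is}M_sh$. So (7) and Lemma 1 give, for every $j\ge i$,
$$\lambda_R\int_Rh\lesssim2^{\delta(j-i)}\int_{R\cap\Omega_j}2^{js}\langle u_R-u_R(x)\rangle_{1,Q_j(x)}\,M_sh(x)\,dx .$$
Average these inequalities over $j\ge i$ with the weights $(1-4^{-\delta})4^{-\delta(j-i)}$, which sum to $1$. Since $1-4^{-\delta}\le2\delta$,
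$$\lambda_R\int_Rh\lesssim\delta\sum_{j\ge i}2^{-\delta(j-i)}\int_{R\cap\Omega_j}2^{js}\langle u_R-u_R(x)\rangle_{1,Q_j(x)}\,M_sh(x)\,dx .\tag{8}$$

Let $i_j(x)$ be the largest $i\le j$ such that $x$ lies in a cube of $\mathcal S\cap\mathcal D_i$, and put
$$k_j(x)=\mathbf 1_{\Omega_j}(x)\,2^{-\delta(j-i_j(x))}.$$
In (8) we have $2^{-\delta(j-i)}\le k_j(x)$ on $R\cap\Omega_j$. Sum (8) over $R$, and use (6) together with $\langle\cdot\rangle_{1,Q_j(x)}\le\langle\cdot\rangle_{r,Q_j(x)}$. This gives
$$\sum_{R\in\mathcal S}\lambda_R\int_Rh\lesssim\int_Q\delta\sum_{j\ge0}k_j(x)\,\Delta_jf(x)\,M_sh(x)\,dx .$$

Fix a point $x$ that lies in finitely many selected cubes. If $x\in\Omega_j$, then $2^{-i_j(x)}$ is the side of the smallest or the second smallest selected cube containing $x$. So $(k_j(x))_j$ is dominated by the sum of two geometric sequences, each with first term $1$ and ratio $2^{-\delta}$. By (1), its $\ell^{r'}$ norm is at most $4\delta^{-1/r'}$. Hölder's inequality and (2) now give
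$$\delta\sum_{j\ge0}k_j(x)\Delta_jf(x)\lesssim\delta^{1/r}Df(x)=G_sf(x).$$
This proves (3), and hence Theorem C. ∎

## 4. Two summation lemmas

**Lemma 2.** *Let $0\le F\in L^1(Q)$. There is a sparse family $\mathcal S$ such that every $R\in\mathcal D$ is contained in some $P\in\mathcal S$ with $\langle F\rangle_{\widehat R}\le2\cdot9^d\langle F\rangle_{\widehat P}$.*

*Proof.* Select $Q$. Once $P$ is selected, select the maximal dyadic cubes $R\subset P$ with $\langle F\rangle_{\widehat R}>2\cdot9^d\langle F\rangle_{\widehat P}$. Since $\widehat R\subset\widehat P$, these cubes lie in the set $\{M(F\mathbf 1_{\widehat P})>2\cdot9^d\langle F\rangle_{\widehat P}\}$. By (M), this set has measure at most $|P|/2$, so the selected family is sparse. For a given $R\in\mathcal D$, take the smallest selected $P\supset R$. ∎

**Lemma 3.** *Let $a,b,c\in[1,\infty]$ satisfy $\gamma:=\frac1a-\frac1b-\frac1c\ge0$. Let $\rho\in L^c(Q)$ be a weight, let $\|F/\rho\|_b\le1$, and put*
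$$\theta_R=|R|^{1/b}\,\frac{\langle F\rangle_{a,\widehat R}}{\langle\rho\rangle_{c,\widehat R}}\qquad(R\in\mathcal D).$$
*Then $\theta_R\le1$. If $b<\infty$ and $\mathcal S$ is sparse, then*

- (i) $\sum_{R\in\mathcal D_j}\theta_R^b\le5^d$ *for every $j$;*
- (ii) $\sum_{R\in\mathcal S}\theta_R^b\le C_{d,b}/\gamma$ *if $\gamma>0$;*
- (iii) $\sum_{R\in\mathcal S}\theta_R^b\le C_{d,a,b}\,[\rho^c]_\infty$ *if $c<\infty$.*

*Proof.* Hölder's inequality gives $\theta_R\le\|F/\rho\|_{L^b(\widehat R)}$. This proves $\theta_R\le1$ and, by bounded overlap, (i).

For (ii) put $\tilde c=c$. For (iii) we may assume $[\rho^c]_\infty<\infty$, and we put $\tilde c=(1+\kappa)c$, with $\kappa$ from (RH) for $w=\rho^c$. In both cases $\langle\rho\rangle_{\tilde c,\widehat R}\le2\langle\rho\rangle_{c,\widehat R}$.

Define $u$ by $\frac1u=\frac1a-\frac1{\tilde c}$, so that $1\le u<b$. Hölder's inequality gives $\theta_R\le2|R|^{1/b}\langle F/\rho\rangle_{u,\widehat R}$. By sparseness and (M),
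$$\sum_{R\in\mathcal S}\theta_R^b\le2^{b+1}\sum_{R\in\mathcal S}\int_{E_R}M\big(|F/\rho|^u\mathbf 1_Q\big)^{b/u}\le C_{d,b}\,(b/u)'\le C_{d,b}\Big(\frac1u-\frac1b\Big)^{-1}.$$
In (ii), $\frac1u-\frac1b=\gamma$. In (iii),
$$\frac1u-\frac1b=\gamma+\frac{\kappa}{(1+\kappa)c}\ge\frac\kappa2\Big(\frac1a-\frac1b\Big),$$
and $1/\kappa=2^{d+1}[\rho^c]_\infty$. ∎

**Duality.** In Theorems A and B, finiteness of the two-weight characteristic implies $\omega\in L^q(Q)$. Call $h\ge0$ *admissible* if $\|h/\omega\|_{q'}\le1$. Such an $h$ is integrable, and $\|\omega F\|_q$ is the supremum of $\int|F|h$ over admissible $h$. For admissible $h$ put
$$\eta_R=|R|^{1/q'}\,\frac{\langle h\rangle_{\widehat R}}{\langle\omega\rangle_{q,\widehat R}} .$$
These are the numbers of Lemma 3 with $\rho=\omega$ and $(a,b,c)=(1,q',q)$.

## 5. Proof of Theorem A

By Theorem C and Hölder's inequality, it suffices to bound $\|\sigma^{-1}M_sh\|_{p'}$ for admissible $h$. Lemma 2 with $F=h$ gives a sparse family $\mathcal S$ such that
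$$M_sh\lesssim\sup_{R\in\mathcal S}\ell(R)^s\langle h\rangle_{\widehat R}\mathbf 1_R .$$
Since $\frac sd+\frac1{p'}-\frac1{q'}=\alpha+\varepsilon$, we have
$$\ell(R)^s\langle h\rangle_{\widehat R}\,\|\sigma^{-1}\mathbf 1_R\|_{p'}\lesssim|R|^{\alpha+\varepsilon}\langle\omega\rangle_{q,\widehat R}\langle\sigma^{-1}\rangle_{p',\widehat R}\,\eta_R\le A_{p'}|R|^\varepsilon\eta_R .$$
Consequently
$$\|\sigma^{-1}M_sh\|_{p'}\lesssim A_{p'}\,\big\|(|R|^\varepsilon\eta_R)_{R\in\mathcal S}\big\|_{\ell^{p'}} .$$

If $p=1$, the last norm is at most $1$. This proves (c).

If $p>1$, then $q'\le p'<\infty$. Since $\eta_R\le1$ and $|R|\le1$, the $p'$-th power of that norm is at most $\sum_{R\in\mathcal S}|R|^\varepsilon\eta_R^{q'}$. When $\varepsilon>0$, Lemma 3(i) bounds this sum by $5^d\sum_j2^{-jd\varepsilon}\lesssim1/\varepsilon$, which proves (a). Lemma 3(iii) bounds it by $C_{d,q}[\omega^q]_\infty$, which proves (b). ∎

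## 6. Proof of Theorem B

We may assume $\|\sigma\nabla f\|_p=1$. The hypothesis on $p_0$ says that $p_0\ge p_*$. The additional hypotheses on $p_0$ in (c) say exactly that $p_0>p_*$. Put
$$\xi_R=|R|^{1/p}\,\frac{\langle\nabla f\rangle_{p_*,\widehat R}}{\langle\sigma^{-1}\rangle_{m,\widehat R}} .$$
These are the numbers of Lemma 3 with $\rho=\sigma^{-1}$, $(a,b,c)=(p_*,p,m)$ and $\gamma=\frac1{p_*}-\frac1{p_0}$. In particular $\xi_R^q\le\xi_R^p$. Also put
$$t_R=\ell(R)^{1-s}\langle\nabla f\rangle_{p_*,\widehat R},\qquad T_k=\sum_{R\in\mathcal D_k}t_R\mathbf 1_R,\qquad U_n=\Big(\sum_{k\ge n}T_k^r\Big)^{1/r}.$$
The definitions of $\varepsilon$ and $A_m$ give $t_R|R|^{1/q}\langle\omega\rangle_{q,\widehat R}\le A_m|R|^\varepsilon\xi_R$. Hence, for admissible $h$,
$$t_R\|\omega\mathbf 1_R\|_q\lesssim A_m|R|^\varepsilon\xi_R,\qquad t_R\int_Rh\lesssim A_m|R|^\varepsilon\xi_R\eta_R .\tag{9}$$

At a Lebesgue point $x$ of $f$, the means of $f$ over the nested cubes $Q_k(x)$ converge to $f(x)$. Consecutive cubes have comparable measure. Telescoping and (P) therefore give
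$$\Delta_jf(x)\lesssim2^{js}\sum_{k\ge j}\big\langle f-\langle f\rangle_{Q_k(x)}\big\rangle_{r,Q_k(x)}\le C_{d,r}\sum_{n\ge0}2^{-ns}\,T_{j+n}(x).$$
Take the $\ell^r$ norm in $j$, use (2), and then take the weighted $L^q$ norm:
$$\|\omega\,Df\|_q\le C_{d,r}\sum_{n\ge0}2^{-ns}\|\omega U_n\|_q .\tag{10}$$
By (1), $\sum_n2^{-n(s+d\varepsilon)}\le2/(s+d\varepsilon)$. So in each case it suffices to bound $\|\omega U_n\|_q$ by the appropriate multiple of $2^{-nd\varepsilon}$.

**Proof of (a).** By (9) and Lemma 3(i), $\|\omega T_k\|_q\lesssim A_m2^{-kd\varepsilon}$. Let $\nu=\min\{q,r\}$. The embedding $\ell^\nu\subset\ell^r$, the triangle inequality in $L^{q/\nu}$, and (1) give
$$\|\omega U_n\|_q\le\Big(\sum_{k\ge n}\|\omega T_k\|_q^\nu\Big)^{1/\nu}\lesssim A_m\,\varepsilon^{-1/\nu}\,2^{-nd\varepsilon}.$$
This proves (a).

For (b) and (c), apply Lemma 2 to $F=|\nabla f|^{p_*}$. We obtain a sparse family $\mathcal S$, and for each $R\in\mathcal D$ a cube $P=P(R)\in\mathcal S$, such that
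$$R\subset P,\qquad t_R\lesssim\big(\ell(R)/\ell(P)\big)^{1-s}\,t_P .\tag{11}$$

**Proof of (b).** Let $V=\sup_{P\in\mathcal S}|P|^{-\varepsilon}t_P\mathbf 1_P$. Since $d\varepsilon\le1-s$, (11) gives $T_k\lesssim2^{-kd\varepsilon}V$. By (1),
$$U_n\lesssim\varepsilon^{-1/r}\,2^{-nd\varepsilon}\,V.$$
Here $m<\infty$, so (9) and Lemma 3(iii) give
$$\|\omega V\|_q\lesssim A_m\Big(\sum_{P\in\mathcal S}\xi_P^p\Big)^{1/q}\le C_{d,p,r}\,A_m\,[\sigma^{-m}]_\infty^{1/q}.$$
This proves (b).

**Proof of (c).** Fix $x$ and group the dyadic cubes $R\ni x$ according to $P(R)$. By (11) and (1), the numbers $t_R$ in the group belonging to $P$ have $\ell^r$ norm at most $C_d(1-s)^{-1/r}t_P$. Hence
$$U_n\le U_0\lesssim(1-s)^{-1/r}\sum_{P\in\mathcal S}t_P\mathbf 1_P .$$
Here $\varepsilon=0$ and $q'\le p'<\infty$. For admissible $h$, (9), Hölder's inequality and $\eta_P\le1$ give
$$\sum_{P\in\mathcal S}t_P\int_Ph\lesssim A_m\sum_{P\in\mathcal S}\xi_P\eta_P\le A_m\Big(\sum_{P\in\mathcal S}\xi_P^p\Big)^{1/p}\Big(\sum_{P\in\mathcal S}\eta_P^{q'}\Big)^{1/p'}.$$
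Since $p_0>p_*$, Lemma 3(ii) bounds $\sum\xi_P^p$ by $C_{d,p_0,p,r}$, with no further assumption on $\sigma$. Lemma 3(iii) bounds $\sum\eta_P^{q'}$ by $C_{d,q}[\omega^q]_\infty$. Thus
$$\|\omega U_n\|_q\le C_{d,p_0,p,q,r}\,(1-s)^{-1/r}A_m\,[\omega^q]_\infty^{1/p'},$$
and (10) proves (c). ∎

## Appendix 1. Proof of (RH)

This is the argument of [HPR]. It involves only subcubes of $Q$.

Normalize $\langle w\rangle_R=1$, put $N=[w]_\infty$, and let $H$ be the dyadic maximal function of $w$ relative to $R$. For $\lambda\ge1$, the set $\{H>\lambda\}$ is the disjoint union of the maximal dyadic subcubes $P$ of $R$ with $\langle w\rangle_P>\lambda$. Each satisfies $\langle w\rangle_P\le2^d\lambda$, and on it $H$ equals the dyadic maximal function relative to $P$. Therefore
$$\int_{\{H>\lambda\}}w\le2^d\lambda\,|\{H>\lambda\}|,\qquad\int_{\{H>\lambda\}}H\le2^dN\lambda\,|\{H>\lambda\}| .$$
Multiply the second inequality by $\kappa\lambda^{\kappa-1}$ and integrate over $1<\lambda<L$. With $H_L=\min\{H,L\}$, this gives
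$$\int_RH_L^{1+\kappa}\le\int_RH\,H_L^\kappa\le N|R|+2^dN\kappa\int_RH_L^{1+\kappa}.$$
Since $2^dN\kappa=\frac12$, letting $L\to\infty$ yields $\int_RH^{1+\kappa}\le2N|R|$. Integrating the first inequality in the same way gives
$$\int_Rw^{1+\kappa}\le\int_Rw\,H^\kappa\le|R|+2^d\kappa\int_RH^{1+\kappa}\le2|R| .\qquad∎$$

## Appendix 2. The constants in Theorem B must depend on $r$

Take $Q=(0,1)^2$, $p_0=2$, $p=q=m=4$ and $s=\frac12$. Take $\alpha=0$ for (a) and (b), and $\alpha=\frac14$ for (c). Every $r\in[1,\infty)$ is then allowed. For $0<t<1$ let
$$\omega=\sigma=|x|^{(2-t)/4},\qquad f=|x|^t .$$
The standard estimates for power weights give $A_4\lesssim t^{-1/4}$, $[\sigma^{-4}]_\infty\lesssim t^{-1}$ and $[\omega^4]_\infty\lesssim1$. Also
$$\|\sigma\nabla f\|_4^4=t^4\int_Q|x|^{3t-2}\,dx\lesssim t^3.$$
So, apart from the factor $C$, every right-hand side in Theorem B and in [LW, Theorem 6.1] is $O(t^{1/4})$, uniformly in $r$.

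On the other hand,
$$\liminf_{r\to\infty}Df(x)\ge\sup_{y\in Q\setminus\{x\}}\frac{|f(x)-f(y)|}{|x-y|^{1/2}}\ge|x|^{t-1/2}.$$
By Fatou's lemma, $\liminf_{r\to\infty}\|\omega Df\|_4$ is bounded below by a positive constant independent of $t$. Letting $t\to0$ shows that $C$ cannot be independent of $r$.
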